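\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\sG}{{\mathcal G}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}

\begin{document}

\title[Common axes and commensurability]{Common axes and commensurability\\ of non-arithmetic lattices}
\author{Claude}
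\date{Autonomous unpublished manuscript}

\begin{abstract}
Long and Reid proved that arithmetic Fuchsian groups with the same set
of axes are commensurable. The same is conjectured for all finitely
generated Fuchsian and Kleinian groups.

We prove the conjecture for lattices which are unbounded at exactly two
places of a number field and contain a loxodromic element split over
that field. These include the group of the knot $5_2$ and an explicit
infinite family of non-arithmetic Fuchsian groups.

We also show that two uniform lattices, one of them non-arithmetic, are
commensurable as soon as each contains a power of every element of the
other, with polynomially bounded exponent. For two classes of lattices
no bound on the exponent is needed. The general conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $M$ be a hyperbolic orbifold of finite volume, of dimension two or
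three, with fundamental group $\Gamma$. The closed geodesics of $M$ lift
to the axes of the loxodromic elements of $\Gamma$, which form a
countable dense family of geodesics in hyperbolic space. Two discrete
groups are called {\em isoaxial} if they give the same family.

The family of axes is not changed by passing to a finite cover. It is a
long-standing question whether, conversely, it determines the
commensurability class of $\Gamma$ (see \cite{An, R2}).

For arithmetic lattices, closed geodesics are known to carry a great
deal of information on commensurability, both through their lengths
\cite{R1, PR} and through their axes \cite{LR1}. The proofs recover a
number field and an algebraic group, and these determine the
commensurability class. For non-arithmetic lattices they do not, and a
different argument is required. McShane \cite{McS} gave one for almost
every point of Teichm\"uller space. It gives no information about any
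particular lattice with algebraic traces, and in dimension three all
lattices have algebraic traces.

In this note, we study the question for such lattices by following a
closed geodesic at the other places of the trace field. If the geodesic
makes definite progress at a second place, it has to pass close to its
axis there. This bounds the height of the axis, and leaves finitely many
possibilities.

Our results fall short of a complete answer. We answer the question for
a restricted class of lattices (Theorem \ref{main}), which to our
knowledge gives the first non-arithmetic examples in dimension three.
For wider classes we answer it under the extra assumption that the two
groups act commensurably along each common axis (Theorem \ref{main2}).

\section{Isoaxial lattices}
Let $F$ be $\R$ or $\C$, let $G=PSL_2(F)$, and let $X$ be $\HH^2$ or
$\HH^3$ accordingly, with a base point $o$. We call an element
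$\gamma\in G$ loxodromic if its translation length $\ell(\gamma)$ is
positive, and denote its axis by $\ax(\gamma)$. For a discrete subgroup
$\Gamma$, let $\ax(\Gamma)$ be the set of axes of its loxodromic
elements.

\begin{defn}\label{iso}
Let $\Gamma$ and $\Gamma'$ be discrete subgroups of $G$.
\begin{enumerate}
\item They are {\em isoaxial} if $\ax(\Gamma)=\ax(\Gamma')$.
\item They are {\em rationally isoaxial} if every loxodromic element
$\gamma$ of either group has a power $\gamma^m$, $m\geq 1$, in the
other.
\item They are {\em polynomially isoaxial} if there is a constant $C$
such that in (2) one can always take $m\leq C(1+d(o,\gamma o))^C$.
\end{enumerate}
\end{defn}

These are equivalence relations, preserved by simultaneous conjugation.
Each implies the one before it, and all three are satisfied by
commensurable groups. Here commensurable means that $\Gamma\cap\Gamma'$
has finite index in both groups. For Fuchsian groups, (2) says that the
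groups are isoaxial and that the two closed geodesics on each common
axis have commensurable lengths.

\begin{conjecture}\label{conj}
Isoaxial, non-elementary, finitely generated discrete subgroups of $G$
are commensurable.
\end{conjecture}

\subsection{Non-arithmetic lattices}
The following notation and assumptions are in force from now on. We
refer to \cite[Chapters 3 and 8]{MR} for background.
\begin{description}
\item[H1] $\Gamma$ is a non-arithmetic lattice in $G$. Its invariant
trace field $K\subset F$ is generated by the numbers $\tr\Ad(\gamma)$
for $\gamma\in\Gamma$.

\item[H2] $V\subset\mathfrak{sl}_2(F)$ is the space of trace zero
elements of the invariant quaternion algebra of $\Gamma$, and
$\sG=SO(V,\det)$. Thus $\sG$ is a $K$-form of $PGL_2$, and
$\Gamma\subset\sG(K)\subset PGL_2(F)$.

\item[H3] If $K$ is a number field, $v_0$ denotes the place given by
$K\subset F$, and $S$ denotes the set of places $v\neq v_0$ such that
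$\Gamma$ is unbounded in $\sG(K_v)$.
\end{description}

The set $S$ is finite since $\Gamma$ is finitely generated, and it is
non-empty since $\Gamma$ is not arithmetic. The data $K,\sG,S$ depend
only on the commensurability class of $\Gamma$.

For $v\in S$ we have $\sG(K_v)\simeq PGL_2(K_v)$. This group acts on a
space $Y_v$, which is $\HH^2$, $\HH^3$ or a Bruhat-Tits tree. For
$h\in\sG(K)$ write the eigenvalues of $\Ad(h)$ as
$\mu(h),1,\mu(h)^{-1}$. We use the ordinary absolute value at the
archimedean places, and scale the trees so that in all cases the
translation length of $h$ on $Y_v$ is
\[ \ell_v(h)=\bigl|\log|\mu(h)|_v\bigr|. \]
A loxodromic element $\gamma\in\Gamma$ is said to be {\em split} if
$\mu(\gamma)\in K$.

A Fuchsian lattice {\em has a modular embedding} if $K$ is a totally
real number field, all places in $S$ are real, and for each $v\in S$
there is a $\Gamma$-equivariant holomorphic or antiholomorphic map
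$X\to Y_v$. Triangle groups \cite{CW} and lattice Veech groups
\cite{Mol} have this property, after passing to a subgroup of finite
index.

\subsection{Main theorems}
Our first result is a case of Conjecture \ref{conj}.

\begin{thm}\label{main}
Suppose that $K$ is a number field, that $S$ consists of a single place,
and that $\Gamma$ contains a split loxodromic element. Then every
finitely generated discrete subgroup of $G$ which is isoaxial to
$\Gamma$ is commensurable with $\Gamma$.
\end{thm}

For a prime $p$, let $\Gamma_p$ be the orientation preserving subgroup
of the group of isometries of the upper half plane generated by
$z\mapsto pz$ and by the reflections in the geodesics $(0,\infty)$ and
$(j,j+1)$, for $1\leq j<p$.

\begin{cor}\label{examples}
The conclusion of Theorem \ref{main} holds for the group of the knot
$5_2$ in $PSL_2(\C)$, and for each of the groups $\Gamma_p$ in
$PSL_2(\R)$.
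\end{cor}

For the stronger relations of Definition \ref{iso} no split element is
needed.

\begin{thm}\label{main2}
Let $\Gamma'$ be a lattice in $G$ which is rationally isoaxial to
$\Gamma$. Then $\Gamma$ and $\Gamma'$ are commensurable in each of the
following cases:
\begin{enumerate}
\item $K$ is a number field and $S$ consists of a single place.
\item $\Gamma$ is a non-uniform Fuchsian lattice with a modular
embedding.
\item $\Gamma$ is uniform, and $\Gamma$ and $\Gamma'$ are polynomially
isoaxial.
\end{enumerate}
\end{thm}

Part (1) covers all Fuchsian lattices with integral traces and quadratic
invariant trace field. It also covers all Kleinian lattices with integral
traces whose invariant trace field is cubic or totally imaginary
quartic. Part (2) covers the non-arithmetic Hecke groups and lattice
Veech groups. In Part (3) there is no condition on $K$ or on $S$.

\begin{rmk}
Mess \cite{Me} proved Conjecture \ref{conj} for Fuchsian groups of the
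second kind, and Long and Reid \cite{LR1} for pairs of arithmetic
Fuchsian groups. McShane \cite{McS} showed that it holds for a closed
surface on which some angle between closed geodesics occurs only
finitely often, and that almost every surface has such an angle. Our
proof follows the same plan, in that a finiteness statement is played
against the density of a group of symmetries. The finiteness statement
is arithmetic in our case.

For Kleinian groups the question was asked by Anderson \cite{An}. The
results of \cite{An, YJ} concern groups of infinite covolume and proceed
through the limit set, which carries no information for a lattice. See
also \cite{XJ}.
\end{rmk}

\begin{rmk}
Split elements are the special hyperbolic elements of Long and Reid
\cite{LR2}. Equivariant Lipschitz maps to the spaces $Y_v$ are used to
study semi-arithmetic groups in \cite{BCDT}, building on \cite{GK}.
Their use in bounding heights, in the case of a modular embedding,
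appears in the work of McMullen \cite{McM}.
\end{rmk}

\section{Automorphisms of the set of axes}
Following \cite{LR1}, let $\Aut(\ax\Gamma)$ be the group of all
$g\in G$ which preserve $\ax(\Gamma)$. It contains the commensurator
$\Comm(\Gamma)$, and also every discrete group isoaxial to $\Gamma$.

\begin{lemma}\label{rational}
The group $\Aut(\ax\Gamma)$ is contained in $\sG(K)$.
\end{lemma}
\begin{proof}
To a geodesic of $X$ attach the line in $\mathfrak{sl}_2(F)$ consisting
of the matrices which have its two endpoints as eigenlines. For the axis
of $\gamma\in\Gamma$ this line is spanned by $\gamma^2-\gamma^{-2}\in V$.
The axes of a lattice are dense in the space of geodesics, so four of
these lines are in general position.

If $g\in\Aut(\ax\Gamma)$, then $\Ad(g)$ takes these four $K$-rational
points of $\mathbb{P}(V)$ to $K$-rational points. Hence $\Ad(g)=cA$ with
$A\in GL(V)$ and $c\in F^*$. As $\Ad(g)$ preserves the quadratic form
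and has determinant one, both $c^2$ and $c^3$ lie in $K$. So $c\in K$.
\end{proof}

We need two results on lattices. By a theorem of Margulis
\cite[Chapter IX]{Ma}, the non-arithmetic lattice $\Gamma$ has finite
index in $\Comm(\Gamma)$. By a theorem of Shah
\cite[Corollary 1.5]{Sh}, which rests on Ratner's theory, the product
$\Gamma_1\Gamma_2$ of two non-commensurable lattices is dense in $G$.
Bogachev \cite{Bog} has recently combined these two results to study
gaps between traces. Taking $\Gamma_2=g\Gamma g^{-1}$ we get:

\begin{prop}\label{dense}
If $g\in G$ does not belong to $\Comm(\Gamma)$, then $\Gamma g\Gamma$
is dense in $G$.
\end{prop}

\section{Closed geodesics in a double coset}
In this section $K$ is a number field.

\begin{lemma}\label{lip}
Suppose that $\Gamma$ is torsion-free, and let $v\in S$. Then there is
a $\Gamma$-equivariant Lipschitz map $f_v:X\to Y_v$, and there is a
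loxodromic element $\gamma\in\Gamma$ with $\ell_v(\gamma)>0$.
\end{lemma}
\begin{proof}
Choose a $\Gamma$-invariant family of disjoint horoballs at the cusps.
The stabilizer $P$ of such a horoball is a finitely generated abelian
group of unipotent elements. If $Y_v$ is a tree, then $P$ fixes a
vertex, and we map the horoball to it. If $v$ is archimedean, choose
upper half-space coordinates $(z,t)$ on $X$ and on $Y_v$ in which $P$
acts by translations in $z$. There is an $\R$-linear map $A$
intertwining the two actions, and $(z,t)\mapsto(Az,t)$ is Lipschitz.
The complement of the horoballs has compact quotient, and $Y_v$ is
contractible. So the map extends equivariantly, simplex by simplex, to a
Lipschitz map on $X$.

Since $\Gamma$ is Zariski dense, there are
$\gamma_1,\dots,\gamma_9\in\Gamma$ whose images form a basis of
${\rm End}(V)$. The trace form is non-degenerate, so for
$\gamma\in\Gamma$ we have
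\begin{equation}\label{burnside}
\|\Ad(\gamma)\|_v\ll\max_i|\tr\Ad(\gamma\gamma_i)|_v
\ll\max_i e^{\ell_v(\gamma\gamma_i)}.
\end{equation}
As $\Gamma$ is unbounded at $v$, some element has $\ell_v>0$. This
element is not unipotent, and hence is loxodromic.
\end{proof}

\subsection{A finiteness theorem}

\begin{thm}\label{finite}
Suppose that for each $v\in S$ we are given a $\Gamma$-equivariant
$L_v$-Lipschitz map $f_v:X\to Y_v$. Let $\gamma\in\Gamma$ be loxodromic,
let $g\in G\cap\sG(K)$, and let $\epsilon>0$. Consider the geodesics
$h\ax(\gamma)$, with $h\in\Gamma g\Gamma$, which are axes of loxodromic
elements $\delta\in\Gamma$ satisfying
\begin{equation}\label{stretch}
\sum_{v\in S}\frac{\ell_v(\delta)}{L_v}\geq(|S|-1+\epsilon)\,\ell(\delta).
\end{equation}
These geodesics form finitely many $\Gamma$-orbits.
\end{thm}

\begin{proof}
Let $h$ and $\delta$ be as in the statement, and put
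$s=h\gamma h^{-1}$. The elements $s$ and $\delta$ have the same axis,
and so they commute. All bounds below are independent of $h$ and
$\delta$.

{\em Step 1: a point which is moved a bounded distance at all places.}
Since $f_v$ is equivariant, $\ell_v(\delta)\leq L_v\ell(\delta)$. By
(\ref{stretch}) we therefore have $\ell_v(\delta)>0$ for every
$v\in S$. Let $A_v$ be the axis of $\delta$ in $Y_v$. Parametrize
$\ax(\delta)$ by arc length as $c(t)$, and put
$r_v(t)=d(f_v(c(t)),A_v)$.

In hyperbolic space, the nearest point projection to a geodesic has
differential of norm $1/\cosh r$ at distance $r$ from it. In a tree the
projection is $1$-Lipschitz, and locally constant off the geodesic. The
projections of $f_v(c(0))$ and $f_v(c(\ell(\delta)))$ to $A_v$ are at
distance $\ell_v(\delta)$. Hence
\[ \ell_v(\delta)\leq L_v\int_0^{\ell(\delta)}\frac{dt}{\cosh r_v(t)}. \]
Dividing by $L_v$, summing over $v$ and using (\ref{stretch}), we find
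a $t$ with $\sum_v 1/\cosh r_v(t)\geq|S|-1+\epsilon$. For this $t$ we
have $\cosh r_v(t)\leq 1/\epsilon$ for all $v\in S$. Put $x=c(t)$.

As $s$ commutes with $\delta$, it acts on $A_v$ by a translation. The
length of this translation is $\ell_v(s)=\ell_v(\gamma)$, because
$h\in\sG(K)$. Thus
\begin{equation}\label{move}
d(x,sx)=\ell(\gamma),\qquad
d(f_v(x),sf_v(x))\leq\ell_v(\gamma)+2\cosh^{-1}(1/\epsilon).
\end{equation}

{\em Step 2: the remaining places.} The element $s$ lies in the set
$E=\Gamma g\Gamma g^{-1}\Gamma$. At a place $w\notin S\cup\{v_0\}$ the
group $\Gamma$ is bounded, and so are $E$ and $E^{-1}$. Moreover, in a
fixed basis of $V$, the group generated by $\Gamma$ and $g$ is integral
at all but finitely many places. We shall use that a subset of $K$ is
finite if it is bounded at every place and integral outside a fixed
finite set of places.

{\em Step 3: the point $x$ is not far out in a cusp.} Suppose that
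$u\in\Gamma$ is parabolic and that $d(x,ux)\leq\eta\leq 1$. Then $u$
moves $f_v(x)$ by at most $L_v$. By (\ref{move}), the commutator $[u,s]$
has bounded translation length at $v_0$ and at each $v\in S$. Together
with Step 2, this shows that $\tr\Ad([u,s])$ lies in a fixed finite
subset of $K$. Let $\tau$ be the trace of $[u,s]$ in $SL_2(F)$. As
$\tau^2=1+\tr\Ad([u,s])$, the number $\tau$ also lies in a fixed finite
set.

The fixed points of $s$ on $\partial X$ are those of $\delta$. In the
discrete group $\Gamma$, neither of them is fixed by the parabolic
element $u$. Hence $\tau\neq 2$. On the other hand, conjugate $u$ and
$s$ by an element of $G$ taking $x$ to $o$. Then $s$ lies in a fixed
compact set, and the unipotent element $u$ tends to the identity as
$\eta\to0$. So $\tau\to2$ as $\eta\to0$. It follows that there is an
$\eta>0$ such that no parabolic element of $\Gamma$ moves $x$ by less
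than $\eta$. Therefore $x\in\Gamma\Omega$ for a fixed compact set
$\Omega\subset X$.

{\em Step 4.} Multiply $h$ on the left by an element of $\Gamma$, and
conjugate $\delta$ accordingly, so that $x\in\Omega$. By (\ref{move}),
$s$ is now bounded at $v_0$ and at the places of $S$. By Step 2, there
are finitely many possibilities for the matrix $\Ad(s)$, and hence for
$\ax(s)=h\ax(\gamma)$.
\end{proof}

\begin{cor}\label{crit}
In the situation of Theorem \ref{finite}, suppose that for every
$h\in\Gamma g\Gamma$ the geodesic $h\ax(\gamma)$ is the axis of an
element $\delta\in\Gamma$ satisfying {\rm (\ref{stretch})}. Then
$g\in\Comm(\Gamma)$.
\end{cor}
\begin{proof}
The geodesics $h\ax(\gamma)$ project to finitely many closed geodesics
of $\Gamma\backslash X$. So they are not dense among the geodesics of
$X$, and $\Gamma g\Gamma$ is not dense in $G$. Now apply Proposition
\ref{dense}.
\end{proof}

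\subsection{Proof of Theorem \ref{main}}
We may assume that $\Gamma$ is torsion-free. Write $S=\{v\}$, take $f_v$
from Lemma \ref{lip}, and let $\gamma\in\Gamma$ be a split loxodromic
element.

Let $g\in\Aut(\ax\Gamma)$ and $h\in\Gamma g\Gamma$. Then $h\ax(\gamma)$
is the axis of some $\delta\in\Gamma$, and $h\in\sG(K)$ by Lemma
\ref{rational}. The operator $\Ad(h\gamma h^{-1})$ on $V$ has three
distinct eigenvalues in $K$, and it commutes with $\Ad(\delta)$. Hence
$\mu(\delta)\in K$.

As $\Gamma$ is bounded at every place $w\neq v_0,v$, we have
$|\mu(\delta)|_w=1$ at these places. The product formula now gives
\[ \ell_v(\delta)=c\,\ell(\delta), \]
where $c>0$ depends only on the normalization of the absolute values at
$v_0$ and $v$. So (\ref{stretch}) holds with $\epsilon=c/L_v$. Corollary
\ref{crit} shows that $\Aut(\ax\Gamma)=\Comm(\Gamma)$.

A finitely generated discrete group $\Gamma'$ isoaxial to $\Gamma$ is
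therefore a subgroup of the lattice $\Comm(\Gamma)$, and its limit set
is $\partial X$. If $F=\R$, it follows that $\Gamma'$ has finite index.
If $F=\C$, the tameness theorem \cite{Ag, CG} and the covering theorem
\cite{Ca} leave one other possibility: $\Gamma'$ is commensurable with
the kernel of a surjection $\Gamma_1\to\Z$, where $\Gamma_1$ has finite
index in $\Gamma$. But $\Gamma_1$ is generated by loxodromic elements,
and the axis of one outside the kernel does not belong to
$\ax(\Gamma')$. So $\Gamma'$ has finite index in this case as well.
\qed

\begin{proof}[Proof of Corollary \ref{examples}]
The group of the knot $5_2$ is generated by
\[ a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\z&1\end{pmatrix}, \]
where $z$ is a non-real root of $z^3+z^2+2z+1$ (see
\cite[Section 4.5]{MR}). The field $K=\Q(z)$ has one complex and one
real place. The group is bounded at all finite places, and the powers of
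$a$ are unbounded at the real place. So $|S|=1$. Further,
\[ \tr[a,b]=z^2+2=-z-z^{-1}. \]
The real root of the cubic is not $\pm1$, so $|z|\neq1$. Hence $[a,b]$
is a split loxodromic element, with $\mu([a,b])=z^{\pm2}$.

For $\Gamma_p$, let $P$ be the region to the right of the imaginary axis
and above the geodesics $(p^kj,p^k(j+1))$, for $k\in\Z$ and
$1\leq j<p$. The sides of $P$ are pairwise disjoint. So the reflections
in them generate a discrete group with fundamental domain $P$, and this
group is normalized by $z\mapsto pz$. The quotient of $P$ by this
dilation is made of $p-1$ ideal triangles. Thus $\Gamma_p$ is a lattice.
It lies in $PGL_2(\Z[1/p])$ and contains a loxodromic element with
$\mu=p$. Hence $K=\Q$ and $S=\{p\}$.
\end{proof}

\section{Proof of Theorem \ref{main2}}
We may again assume that $\Gamma$ is torsion-free. In Parts (1) and (2),
let $\Lambda$ be the set of $g\in G$ such that $g\Gamma g^{-1}$ is
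rationally isoaxial to $\Gamma$. In Part (3), require it to be
polynomially isoaxial. Since these are equivalence relations preserved
by conjugation, $\Lambda$ is a group containing $\Gamma$ and $\Gamma'$.
By Lemma \ref{rational} it lies in $\sG(K)$. By the theorem of Margulis,
it suffices to show that $\Lambda\subset\Comm(\Gamma)$.

If $h\in\Lambda$ and $\gamma\in\Gamma$ is loxodromic, then
$\delta=h\gamma^mh^{-1}$ lies in $\Gamma$ for some $m\geq1$, and
\begin{equation}\label{ratio}
\ell(\delta)=m\,\ell(\gamma),\qquad \ell_v(\delta)=m\,\ell_v(\gamma).
\end{equation}
By Corollary \ref{crit}, Parts (1) and (2) will therefore follow once we
find maps $f_v$ and a single loxodromic $\gamma\in\Gamma$ with
\begin{equation}\label{one}
\sum_{v\in S}\ell_v(\gamma)/L_v>(|S|-1)\,\ell(\gamma).
\end{equation}

\begin{proof}[Proof of Part (1) of Theorem \ref{main2}]
When $|S|=1$, the map and the element given by Lemma \ref{lip} satisfy
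(\ref{one}).
\end{proof}

\begin{proof}[Proof of Part (2) of Theorem \ref{main2}]
Take for $f_v$ the components of the modular embedding. By the
Schwarz-Pick lemma we can take $L_v=1$. In the subgroup generated by the
squares of $\Gamma$, choose a parabolic element $u$, and an element $b$
which moves the fixed point of $u$. Then $\tr(u^nb)=\pm(A+nB)$ with
$A,B\in K$ and $B\neq0$. Hence $\ell(u^nb)$ and all the $\ell_v(u^nb)$
are $2\log n+O(1)$. So $\gamma=u^nb$ satisfies (\ref{one}) for large
$n$.
\end{proof}

For the rest of the proof $\Gamma$ is uniform, and we work at one place
$v$. If $K$ is a number field, we take any $v\in S$. Otherwise some
adjoint trace is transcendental, and we embed $K$ in a finite extension
$K_v$ of $\Q_p$ so that this trace has absolute value greater than one
\cite[Lemma 4.1]{T}. Lemma \ref{lip}, (\ref{burnside}) and (\ref{ratio})
hold in this case too, with the same proofs. Let $f:X\to Y_v$ be
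equivariant and Lipschitz, and put
\[ \beta=\sup_{\gamma\in\Gamma,\ \gamma\neq1}
\frac{\ell_v(\gamma)}{\ell(\gamma)}\in(0,\infty),\qquad
D(\gamma)=\beta\ell(\gamma)-\ell_v(\gamma)\geq0. \]

Let $\phi_t$ be the geodesic flow on the unit tangent bundle $T^1M$ of
$M=\Gamma\backslash X$. For $\xi\in T^1M$, let $c_\xi$ be a lift to $X$
of the geodesic tangent to $\xi$. For $t\geq0$ put
\[ a_t(\xi)=d\bigl(f(c_\xi(0)),f(c_\xi(t))\bigr). \]
These functions are continuous and satisfy
$a_{t+s}(\xi)\leq a_t(\xi)+a_s(\phi_t\xi)$. For a fixed $y\in Y_v$ we have
$d(y,\gamma y)=\log\|\Ad(\gamma)\|_v+O(1)$, and
$\ell_v(\gamma\gamma_i)\leq\beta\,d(o,\gamma o)+O(1)$. As $M$ is compact,
(\ref{burnside}) therefore gives a constant $C_0>0$ with
\begin{equation}\label{upper}
a_t(\xi)\leq\beta t+C_0\qquad\text{for all }\xi\text{ and }t\geq0.
\end{equation}

\begin{lemma}\label{open}
There are a non-empty open set $U\subset T^1M$ and a constant $c>0$ such
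that $D(\delta)\geq c$ whenever the closed orbit of $\delta\in\Gamma$
meets $U$.
\end{lemma}
\begin{proof}
We first check that $\ell_v/\ell$ is not constant on $\Gamma$. If $v$ is
non-archimedean, a constant ratio would put all lengths of closed
geodesics in a cyclic subgroup of $\R$. This is impossible, as the
geodesic flow is mixing. Suppose $v$ is archimedean. Then $\Gamma$ is
Zariski dense in each of the real algebraic groups $\sG(K_{v_0})$ and
$\sG(K_v)$, because its adjoint traces generate $K$. An isomorphism
between these groups preserves adjoint traces up to complex conjugation.
Since $v\neq v_0$, the diagonal image of $\Gamma$ is not contained in
the graph of one, and so it is Zariski dense in the product. By
Benoist's theorem \cite{Be}, the closed cone generated by the vectors
$(\ell(\gamma),\ell_v(\gamma))$ has non-empty interior.

So there is an element with $D>0$. On its closed orbit $a_t/t$ tends to
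a limit less than $\beta$. Hence for some $T$ the open set
$U=\{a_T<\beta T-C_0-1\}$ is non-empty. Suppose the closed orbit of
$\delta$ contains $\xi\in U$, and let $j$ be the least integer with
$j\ell(\delta)\geq T$. By subadditivity and (\ref{upper}),
\[ j\ell_v(\delta)\leq a_{j\ell(\delta)}(\xi)\leq\beta j\ell(\delta)-1. \]
Thus $D(\delta)\geq1/j$, and $j$ is bounded in terms of $T$ and the
systole of $M$.
\end{proof}

The next lemma is the analogue for $\Gamma$ of theorems of Morris
\cite{Mor} and of Bochi and Garibaldi \cite{BG} on joint spectral radii.
Like theirs, the proof rests on a theorem of Bressaud and Quas
\cite{BQ}: given a non-empty subshift on a finite alphabet and $k>0$,
for all large $N$ there is a periodic orbit of period at most $N$ within
distance $N^{-k}$ of the subshift. Bowen's symbolic coding \cite{Bow} is
H\"older continuous, so the same statement holds for every non-empty
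compact invariant set of the flow $\phi_t$.

\begin{lemma}\label{approx}
There is a sequence of non-trivial elements $\gamma_n\in\Gamma$ such
that $(1+\ell(\gamma_n))^nD(\gamma_n)\to0$.
\end{lemma}
\begin{proof}
{\em Step 1: an extremal set.} Take closed orbits along which
$\ell_v/\ell$ tends to $\beta$, and let $\nu$ be a weak limit of their
invariant probability measures. Then $\int a_t\,d\nu\geq\beta t$ for all
$t$. By Kingman's theorem and (\ref{upper}), $a_t/t\to\beta$ almost
everywhere. Passing to an ergodic component, we assume that $\nu$ is
ergodic.

Suppose that for some $T$ the open set $W=\{a_T<\beta T-2C_0\}$ has
positive measure. For a generic $\xi$, the interval $[0,t]$ then
contains $k\gg t$ disjoint intervals $[s,s+T]$ with $\phi_s\xi\in W$.
Using (\ref{upper}) on the complementary intervals, we get
$a_t(\xi)\leq\beta t-2kC_0+(k+1)C_0$. This contradicts $a_t/t\to\beta$.
Hence on a minimal subset $\sM$ of the support of $\nu$,
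\begin{equation}\label{mather}
|a_t-\beta t|\leq2C_0\qquad\text{for all }t\geq0.
\end{equation}

{\em Step 2: a H\"older cocycle.} Fix a large $T$. Let $\sN$ be the set
of $\xi$ such that $a_t(\phi_s\xi)\geq\beta t-2C_0-1$ for all $s\in\R$
and $0\leq t\leq T$. It is compact and invariant, and by (\ref{mather})
it contains every orbit which stays close enough to $\sM$. By the
local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP}, the
paths $f\circ c_\xi$ with $\xi\in\sN$ are quasi-geodesics with uniform
constants. For $\xi\in\sN$ put
\[ b_t(\xi)=\lim_{s\to\infty}\bigl(a_s(\xi)-a_{s-t}(\phi_t\xi)\bigr),
\qquad \psi_t(\xi)=\beta t-b_t(\xi). \]
This limit is a difference of values of the Busemann function at the
forward endpoint of $f\circ c_\xi$. So $\psi_t$ is an additive cocycle,
Lipschitz in $t$, and its value around the closed orbit of $\delta$ is
$D(\delta)$. By the Morse lemma, $b_t-a_t$ is uniformly bounded.

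Since $Y_v$ is a real hyperbolic space or a tree, the convergence in the
definition of $b_t$ is exponentially fast, uniformly for $\xi\in\sN$ and
$0\leq t\leq1$. The function $a_s$ has Lipschitz constant $O(e^s)$.
Hence for some $\theta\in(0,1]$ the functions $\psi_t$, $0\leq t\leq1$,
are uniformly $\theta$-H\"older on $\sN$.

{\em Step 3: a H\"older coboundary.} By (\ref{mather}), $\psi_t$ is
uniformly bounded on the minimal set $\sM$. By the Gottschalk-Hedlund
theorem there is a continuous function $u$ on $\sM$ with
$\psi_t=u\circ\phi_t-u$. We show that $u$ is H\"older by the argument of
Liv\v{s}ic (see \cite[Section 19.2]{KH}).

Let $\xi\in\sM$, let $t$ be large, and suppose that
$d(\xi,\phi_t\xi)\leq\epsilon$ with $\epsilon$ small. The Anosov closing
lemma gives a periodic vector $\zeta$, of period $t+O(\epsilon)$, with
\[ d(\phi_s\xi,\phi_s\zeta)\ll\epsilon\,e^{-\min(s,t-s)}
\qquad(0\leq s\leq t). \]
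Its orbit lies in $\sN$. For the corresponding element $\delta$ we get
\[ 0\leq D(\delta)=\psi_t(\xi)+O(\epsilon^\theta)
=u(\phi_t\xi)-u(\xi)+O(\epsilon^\theta). \]
Every point $\xi'\in\sM$ is a limit of points $\phi_t\xi$ with
$t\to\infty$. So $u(\xi)-u(\xi')\leq C_1d(\xi,\xi')^\theta$ for nearby
points $\xi,\xi'$ of $\sM$. Exchanging $\xi$ and $\xi'$, we see that $u$
is $\theta$-H\"older.

{\em Step 4.} Suppose that the closed orbit of $\delta$ has length at
most $N$ and lies within a small distance $\epsilon$ of $\sM$. Cut it at
points $\zeta_j$ into at most $N+1$ arcs of equal length $\tau\leq1$.
Choose $\xi_j\in\sM$ within $\epsilon$ of $\zeta_j$. Then
$d(\phi_\tau\xi_j,\xi_{j+1})\ll\epsilon$, with cyclic indices, and so
\[ D(\delta)=\sum_j\psi_\tau(\zeta_j)
=\sum_j\bigl(u(\phi_\tau\xi_j)-u(\xi_j)\bigr)+O(N\epsilon^\theta)
=O(N\epsilon^\theta). \]
By the theorem of Bressaud and Quas we may take $\epsilon=N^{-k}$, for
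any $k$ and all large $N$. Choosing $k\theta>n+1$ and $N$ large gives an
element $\gamma_n$ with $(1+\ell(\gamma_n))^nD(\gamma_n)\leq1/n$.
\end{proof}

\begin{proof}[Proof of Part (3) of Theorem \ref{main2}]
Suppose that some $g\in\Lambda$ does not lie in $\Comm(\Gamma)$. Take
$\gamma_n$ as in Lemma \ref{approx}. After conjugating in $\Gamma$ and
passing to a subsequence, we may assume that $\ax(\gamma_n)$ has a
positively oriented unit tangent vector $\xi_n$, with $\xi_n\to\xi$ in
$T^1X$. In particular $d(o,\gamma_no)\leq\ell(\gamma_n)+O(1)$.

By Proposition \ref{dense}, there is an
$h\in\Gamma g\Gamma\subset\Lambda$ such that $h\xi$ projects into the
open set $U$ of Lemma \ref{open}. Since $h\Gamma h^{-1}$ is polynomially
isoaxial to $\Gamma$, there are integers
$1\leq m_n\leq C(1+\ell(\gamma_n))^C$, with $C$ independent of $n$, such
that
\[ \delta_n=h\gamma_n^{m_n}h^{-1}\in\Gamma. \]
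For large $n$ the closed orbit of $\delta_n$ meets $U$, and so
$D(\delta_n)\geq c$. But by (\ref{ratio}),
$D(\delta_n)=m_nD(\gamma_n)$, and this tends to zero. This contradiction
shows that $\Lambda\subset\Comm(\Gamma)$.
\end{proof}

\begin{rmk}
If the supremum $\beta$ is attained by an element $\gamma$, we can take
$\gamma_n=\gamma$ for all $n$. Then $D(\delta_n)=0$ whatever the
exponents are. So for such a uniform lattice, Part (3) holds for
rationally isoaxial lattices.
\end{rmk}

\begin{rmk}
Two difficulties separate these results from Conjecture \ref{conj} for
lattices. First, if the torus of $\gamma$ is not split, an element
$\delta$ with axis $h\ax(\gamma)$ need not have the same ratio
$\ell_v/\ell$ as $\gamma$, and it may even be elliptic at $v$. Second,
when $|S|\geq2$ a closed geodesic may approach the axes $A_v$ at
different times for different $v$, and it is to exclude this that we
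need (\ref{stretch}). We do not know whether the bound on the exponents
in Part (3) of Theorem \ref{main2} can always be removed.
\end{rmk}

\end{document}
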